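\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=100pt]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\vp}{\varphi}
\newcommand{\vb}{\overline{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\HdR}{H_{\mathrm{dR}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
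\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}

\title{Canonical Lifts and Wild Ramification of Drinfeld Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09; Secondary 11R58, 11S15, 11T55.}
\keywords{Drinfeld module, canonical lift, wild ramification, local torsion, Stepanov's method}

\begin{document}

\begin{abstract}
Let $\vp$ be a Drinfeld $A$-module of generic characteristic, without complex multiplication, over a finite separable extension of the fraction field of $A$. We prove that the places $v$ at which $\vp$ is the canonical lift of its reduction modulo $v^2$ have density zero. The number of such places of norm $Q$ is $O(Q^{1/2+1/(2\rho)})$, where $\rho\geq 2$ is the rank of $\vp$ over its endomorphism ring.

When all endomorphisms are defined over the base field, we also determine the ramification of the $\fp$-torsion field above $\fp$ for a set of places of density one. In particular this ramification is almost always wild. These results answer the function field form of the question of how often an elliptic curve has a companion form modulo $p$.
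\end{abstract}

\maketitle

\section{Introduction}

By the theory of Serre and Tate, an ordinary elliptic curve over a finite field has exactly one lift to the Witt vectors to which the Frobenius endomorphism also lifts. This is its canonical lift. If $E$ is an elliptic curve over $\mathbb{Q}$, then at each ordinary prime $p$ one can compare $E$ with the canonical lift of its reduction. The first comparison takes place modulo $p^2$, and it has a Galois theoretic meaning. For large $p$, the curve $E$ is the canonical lift modulo $p^2$ exactly when $\mathbb{Q}(E[p])$ is tamely ramified at $p$. By a theorem of Gross \cite{Gr}, this is also the condition for the newform of $E$ to have a companion form modulo $p$.

A curve with complex multiplication has this property at almost all ordinary primes. For other curves it should occur with probability about $1/p$, and so only on a very thin set of primes. Lozano-Robledo \cite{LR} constructs curves having the property at a prescribed prime. David and Weston \cite{DW} conjecture that a curve without complex multiplication has a point of order $p$ over an extension of $\mathbb{Q}_p$ of bounded degree for only finitely many $p$, and they prove this on average over $E$. Their primes are those at which $E$ is the canonical lift modulo $p^2$ and the trace of Frobenius satisfies a further condition. They raise the problem of counting the primes with a companion form when the condition on the trace is dropped. For a fixed curve it is not known, as far as we are aware, that these primes have density zero. The question concerns $E[p]$ at the prime $p$ itself, so the Chebotarev theorem does not address it.

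Drinfeld modules play the role of elliptic curves over function fields. Borger and Saha \cite{BS} characterize canonical lifts of Drinfeld modules by means of the first arithmetic jet space. Pandit and Saha \cite{PS} express this as the vanishing of explicit differential modular functions, analogous to those of Buium \cite{Bu}. These results are local, at one fixed prime. With the prime varying, Caruso, Gazda and Lucas \cite{CGL} study the related problem of Wieferich primes on average over Drinfeld modules. In this article we solve the density problem for canonical lifts for each individual Drinfeld module, in every rank and with a power saving.

To state the results, let $F$ be a global function field with constant field $\FF_q$, and let $A$ be the ring of elements of $F$ that are regular away from a fixed place. Let $K$ be a finite separable extension of $F$, and let $\vp:A\to K\{\tau\}$ be a Drinfeld module of rank $r$ whose characteristic map is the inclusion $A\subset K$. Put
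$$\cO=\End_{\overline K}(\vp),\qquad \rho=r/\mathrm{rank}_A\,\cO .$$
Then $\rho$ is an integer, and $\vp$ has \emph{complex multiplication} if $\rho=1$. The \emph{degree} of a place $v$ of $K$ is the degree $n$ of its residue field $k_v$ over $\FF_q$. We always write $Q=q^n$.

Let $v$ be a place at which the coefficients of $\vp$ are integral and define a Drinfeld module $\vb$ of rank $r$ over $k_v$. We say that $\vp$ is a \emph{canonical lift modulo $v^2$} if the Frobenius endomorphism $\tau^n$ of $\vb$ lifts to an endomorphism of $\vp$ modulo $v^2$. Let $\fp$ be the prime of $A$ below $v$. Apart from $O(Q^{1/2})$ places of degree $n$, the condition says that $\vb$ is ordinary and that $K(\vp[\fp])/K$ is tamely ramified at $v$ (Proposition \ref{tame}). Our main result is the following.

\begin{theorem}\label{main}
Suppose that $\vp$ does not have complex multiplication. Then the number of places $v$ of degree $n$ such that $\vp$ is a canonical lift modulo $v^2$ is
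$$O\big(Q^{\frac12+\frac1{2\rho}}\big).$$
The implied constant depends only on $\vp$ and $K$.
\end{theorem}

The trivial bound is $O(Q/n)$. The exponent is $3/4$ in rank two, and it tends to $1/2$ as $\rho$ grows. We deduce that complex multiplication can be recognized modulo squares of primes.

\begin{corollary}\label{cm}
The module $\vp$ has complex multiplication if and only if it is a canonical lift modulo $v^2$ for a set of places $v$ of positive upper density.
\end{corollary}

Here positive upper density means that the set contains $\gg q^n/n$ places of degree $n$ for infinitely many $n$. Our second theorem gives the exact ramification of the torsion field at almost all places.

\begin{theorem}\label{wild}
Suppose that $\rho\geq2$ and that all endomorphisms of $\vp$ are defined over $K$. Then for all but $O(Q^{1-1/(2\rho^2+2)})$ places $v$ of degree $n$, the reduction at $v$ is ordinary and the ramification index of $K(\vp[\fp])/K$ at $v$ equals
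$$(Q-1)\,Q^{\rho-1}.$$
If $\cO=A$, then at these places every nonzero point of $\vp[\fp]$ generates an extension of $K_v$ of ramification index at least $Q-1$.
\end{theorem}

Thus when $\cO=A$, the places with a nonzero $\fp$-torsion point over an unramified extension of $K_v$, of any degree, have density zero. Our bounds are much larger than the heuristic counts. We do not prove the analogue of the finiteness conjecture of David and Weston, and we prove nothing about elliptic curves.

In Sections \ref{motive} and \ref{local} we translate both theorems into statements about the action of Frobenius on one class $\kappa$, which does not depend on $v$. In Section \ref{aux} we construct a rational function of controlled degree that vanishes to high order at all exceptional places of degree $n$. This is the method of Stepanov \cite{St} and Bombieri \cite{Bo}. Mit'kin \cite{Mi} and Heath-Brown \cite{HB} showed that it also applies to truncations of transcendental solutions of differential equations, and our use of it is of this kind. The main difficulty is to show that the function is not zero. In Section \ref{nonvan} we expand it at an auxiliary place of much smaller degree. There it is approximated by a function of torsion points, to which we apply the open image theorem of Pink and R\"utsche \cite{PR}. The theorems are proved in Section \ref{proofs}. Theorem \ref{wild} comes first, because it supplies the auxiliary places needed for Theorem \ref{main}.

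\section{The motive of a Drinfeld module}\label{motive}

For a twisted polynomial $u$ we write $Du$ for its constant coefficient. We use the following standard facts \cite[\S4.7]{Go}. The map $D$ embeds $\cO$ in $\overline K$, so $\cO$ is commutative. Every endomorphism is defined over a separable extension of $K$. If $\cO$ is a maximal order at a prime $\ell$ of $A$, then $\vp[\ell]$ is free of rank $\rho$ over $\cO/\ell\cO$.

Choose $t\in A$ such that $F/\FF_q(t)$ is finite and separable, and let $\theta$ be its image in $K$. Restricting $\vp$ to $\FF_q[t]$ changes neither $\cO$ nor $\rho$. In Sections \ref{motive}--\ref{nonvan} we therefore take $A=\FF_q[t]$ and write
$$\vp_t=\theta+g_1\tau+\dots+g_r\tau^r .$$
Fix a finite set $S$ of places of $K$, with ring of $S$-integers $R$, such that $\theta,g_i\in R$, $g_r\in R^\times$, and $R$ is \'etale over $\FF_q[\theta]$. Let $\Fb$ be the algebraic closure of $\FF_q$ in $\overline K$. If $X$ is a matrix over $\overline K[t]$, then $X^{(i)}$ is obtained by raising the coefficients of its entries to the power $q^i$, and $X(\alpha)$ is its value at $t=\alpha$. Thus $X^{(i)}(\alpha)$ means that we twist first and then evaluate.

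\begin{definition}
A place $v\notin S$ of degree $n\geq2$ is \emph{primitive} if $k_v$ is generated over $\FF_q$ by the image of $\theta$.
\end{definition}

The number of places of degree $n$ that are not primitive is $O(Q^{1/2})$.

\subsection{Frobenius and the class $\kappa$}
Let $M=R\{\tau\}$ be the motive of $\vp$ \cite{An}. It is an $R[t]$-module on which $t$ acts by right multiplication by $\vp_t$, and it is free with basis $1,\tau,\dots,\tau^{r-1}$. The submodule $M'=M\tau$ is free with basis $\tau,\dots,\tau^r$. We write coordinates as columns. Let $\Phi\in\Mat_r(R[t])$ be the matrix of the inclusion $M'\subset M$. From the relation $g_r\tau^r=(t-\theta)\cdot1-g_1\tau-\dots-g_{r-1}\tau^{r-1}$ we get
\begin{equation}\label{det}
\det\Phi=\pm(t-\theta)/g_r .
\end{equation}
If $u\in M$ has coordinate vector $\mathbf u$, then $\tau^nu\in M'$ has coordinate vector $\Theta_n\mathbf u^{(n)}$, where
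$$\Theta_n=\Phi^{(1)}\Phi^{(2)}\cdots\Phi^{(n-1)},\qquad \Theta_1=1 .$$

Put
$$H=M/(t-\theta)M,\qquad \HdR=M'/(t-\theta)M'.$$
The second module is the de Rham cohomology of $\vp$ \cite{Ge}. The natural map $\iota:\HdR\to H$ has matrix $\Phi(\theta)$. Its kernel is the line spanned by $\vp_t-\theta$, and its image is the hyperplane $H^0=\ker(D:H\to R)$. Both descriptions remain valid after reduction modulo a place $v\notin S$, which we indicate by a subscript $v$.

If $v$ has degree $n$, left multiplication by $\tau^n$ induces $k_v$-linear maps
$$\Fr_v:H_v\to H_{\mathrm{dR},v},\qquad \sF_v=\iota\circ\Fr_v:H_v\to H_v .$$
The matrix of $\Fr_v$ is $\Theta_n(\theta)\bmod v$. By \eqref{det} it is invertible when $v$ is primitive. In that case $\sF_v$ has image $H^0_v$ and its kernel is a line.

Let $\partial=d/d\theta$ act on the coefficients of twisted polynomials. Since $\partial$ kills $q$-th powers, we have
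\begin{equation}\label{leibniz}
\partial(u_1u_2)=(\partial u_1)u_2+(Du_1)\,\partial u_2 .
\end{equation}
Put $\mu=\partial\vp_t$, and let $\kappa\in H$ be the class of $\mu$. Then $D\kappa=1$, so $H=R\kappa\oplus H^0$. By \eqref{leibniz} and induction on the degree,
\begin{equation}\label{dphi}
\partial\vp_a=\frac{a(t)-a(\theta)}{t-\theta}\,\mu\qquad(a\in A).
\end{equation}

\subsection{Endomorphisms}\label{endo}
Suppose in this subsection that $\cO\subset K\{\tau\}$. The field $\cO\otimes_AF$ embeds in $K$, so it is separable over $F$. Enlarge $S$ so that $\cO\subset R\{\tau\}$ and the discriminant of $\cO$ over $A$ is a unit in $R$. The \'etale $R$-algebra $\cO\otimes_AR$ acts on $H$ and $\HdR$, with $\cO$ acting by right multiplication. The homomorphism $D:\cO\otimes_AR\to R$ is the projection onto a direct factor. This gives decompositions
$$H=H^+\oplus H^-,\qquad \HdR=\HdR^+\oplus\HdR^-,$$
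where the first summands consist of the classes on which each $u\in\cO$ acts by $Du$. They are respected by $\iota$ and $\Fr_v$. If $\cO=A$, the second summands vanish.

\begin{lemma}\label{plus}
The modules $H^+$ and $\HdR^+$ have rank $\rho$. Moreover $\kappa\in H^+$ and $H^-\subset H^0$.
\end{lemma}

\begin{proof}
After localization at the ideal $(t-\theta)$ of $K[t]$, the ring $\cO\otimes_{\FF_q}K$ is a product of Dedekind domains. The localizations of $M$ and $M'$ are torsion free, hence projective, over it. The factors correspond to the embeddings of the constant field of $\cO\otimes_AF$ in $K$. They are permuted transitively by $\tau$, whose linearization is invertible over $K(t)$. So the rank is the same on all factors, and it must be $\rho$.

Applying \eqref{leibniz} to $u\vp_t=\vp_tu$ gives $\mu u-(Du)\mu=(t-\theta)\partial u$ for $u\in\cO$. Hence $\kappa\in H^+$. Finally $D(hu)=Dh\cdot Du$ for $h\in M$, so $D$ vanishes on $H^-$.
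\end{proof}

We enlarge $S$ once more so that $H^+$ and $\HdR^+$ are free.

\section{Canonical lifts and local torsion}\label{local}

Fix a place $v\notin S$ of degree $n$. Let $\zeta\in k_v$ be the image of $\theta$. The completion of $R$ at $v$ is $k_v[[\eps]]$ with $\eps=\theta-\zeta$, and $f\equiv\overline f+\overline{\partial f}\,\eps \pmod{\eps^2}$ for $f\in R$. Up to Definition \ref{fulldef} we do not use the assumption of \S\ref{endo}.

The next lemma is the form modulo $v$ of the criterion in \cite{BS} and \cite{PS}, which tests whether the biderivation of the first arithmetic jet space is inner. It has a short direct proof.

\begin{lemma}\label{lift}
The module $\vp$ is a canonical lift modulo $v^2$ if and only if $\sF_v\kappa=0$. In that case the lift of Frobenius commutes with every endomorphism of $\vp$ modulo $v^2$.
\end{lemma}

\begin{proof}
We have $\vp_t\equiv\vb_t+\eps\overline\mu$ and $\tau\eps\equiv0$ modulo $\eps^2$. So for $u\in k_v\{\tau\}$, the element $\tau^n+\eps u$ commutes with $\vp_t$ modulo $\eps^2$ if and only if
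$$u\vb_t-\zeta u=\overline\mu\tau^n .$$
The left side is $(t-\zeta)u$ and the right side is $\tau^n\overline\mu$. This proves the first assertion. In the same way, an endomorphism of the form $\eps u$ satisfies $(t-\zeta)u=0$ and is zero. This applies to the commutator of the lift with any endomorphism.
\end{proof}

From now on $v$ is primitive. Let $P\in A$ be the monic prime below $v$, so that $\deg P=n$. Extend $v$ to $\overline K$, and write $\vb[P]$ for the group of $P$-torsion points of $\vb$ over $\Fb$. Reduction gives an exact sequence
\begin{equation}\label{connet}
0\longrightarrow\vp[P]^0\longrightarrow\vp[P]\longrightarrow\vb[P]\longrightarrow0 .
\end{equation}
The group $\vp[P]^0$ has order $Q^h$, where $h\geq1$ is the height, and $\vb$ is \emph{ordinary} if $h=1$. For $y\in\vb[P]$ define a $k_v$-linear form
$$\lambda_y:H_v\to\Fb,\qquad \lambda_y(u)=\Big(\frac{P(t)}{t-\zeta}\,u\Big)(y).$$
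It is additive in $y$, and it satisfies
\begin{equation}\label{lambda}
\lambda_y(\sF_vu)=\lambda_y(u)^Q,\qquad \lambda_{\vb_a(y)}=a(\zeta)\lambda_y\quad(a\in A).
\end{equation}

\begin{lemma}\label{forms}
Let $v$ be primitive.
\begin{itemize}
\item[(i)] If $y\neq0$, then $\lambda_y\neq0$.
\item[(ii)] The common kernel of the $\lambda_y$ is the generalized kernel of $\sF_v$. It has dimension $h$.
\item[(iii)] A point $y\in\vb[P]$ lifts to a point of $\vp[P]$ fixed by inertia if and only if $\lambda_y(\kappa)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $V=\Fb\{\tau\}/\Fb\{\tau\}\vb_P$ is the direct sum of the subspaces $V_i$, for $i\in\mathbb Z/n$, on which $t$ acts by $\zeta^{q^i}$. Multiplication by $P(t)/(t-\zeta)$ identifies $H_v\otimes\Fb$ with $V_0$. Left multiplication by $\tau$ maps $V_i$ to $V_{i+1}$. Since $t$ acts by $\zeta$ on its cokernel, this map is bijective for $0\leq i\leq n-2$. If $\lambda_y=0$, then the elements of $V_0$ vanish at $y$. Hence so do all elements of $V$, and $y=0$. This proves (i).

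Write $\vb_P=\tau^{hn}u_0$ with $u_0\in\Fb\{\tau\}$ separable. The classes in $V$ that vanish on $\vb[P]$ are the left multiples of $u_0$. They form a subspace of dimension $hn$, and they are exactly the classes killed by a power of $\tau$. This subspace is stable under $t$, and its intersections with the $V_i$ have equal dimensions. This proves (ii).

For (iii), regard $y$ as a constant in $O=\Fb[[\eps]]$. The linear coefficient of $\vp_P$ is a uniformizer, and the coefficients of $\tau^i$ are divisible by $\eps$ for $i<n$. As $Q>2$, the linear term dominates on $\eps O$, and $\vp_P$ maps $\eps O$ onto $\eps^2O$. So $y$ lifts to a root of $\vp_P$ in $O$ if and only if $\vp_P(y)\in\eps^2O$. By \eqref{dphi} we have $\vp_P(y)\equiv\eps\lambda_y(\kappa)\pmod{\eps^2}$.
\end{proof}

\begin{proposition}\label{tame}
Let $v$ be primitive. Then $\vp$ is a canonical lift modulo $v^2$ if and only if $\vb$ is ordinary and $K(\vp[P])/K$ is tamely ramified at $v$.
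\end{proposition}

\begin{proof}
If $\sF_v\kappa=0$, then $\ker\sF_v$ is spanned by $\kappa$, which is not in the image of $\sF_v$. So the generalized kernel is a line and $\vb$ is ordinary. We may therefore assume that $\vb$ is ordinary. By Lemma \ref{forms}, $\sF_v\kappa=0$ if and only if every point of $\vb[P]$ has a lift fixed by inertia. If this holds, then the image of inertia embeds in $\mathrm{Aut}_A(\vp[P]^0)=(A/P)^\times$, so the ramification is tame. Conversely, if the image of inertia has order prime to $q$, then \eqref{connet} stays exact on taking invariants.
\end{proof}

Now assume that $\cO\subset K\{\tau\}$, with $S$ as in \S\ref{endo}, and that $\rho\geq2$. Let $\fq=\{u\in\cO: Du\equiv0\bmod v\}$. Then $A/P=\cO/\fq=k_v$, and $P\cO=\fq\fq'$ with $\fq'$ prime to $\fq$. So $\vp[P]=\vp[\fq]\oplus\vp[\fq']$. The second summand is killed by an endomorphism whose linear coefficient is a unit at $v$. It therefore injects into $\vb[P]$ and is unramified, and $\vp[P]^0\subset\vp[\fq]$. We write $\vb[\fq]$ for the image of $\vp[\fq]$ in $\vb[P]$.

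\begin{definition}\label{fulldef}
A primitive place $v$ is \emph{full} if $\kappa,\sF_v^2\kappa,\sF_v^3\kappa,\dots,\sF_v^\rho\kappa$ is a basis of $H_v^+$.
\end{definition}

\begin{proposition}\label{full}
Let $v$ be full. Then $\vb$ is ordinary, and $y\mapsto\lambda_y(\kappa)$ is injective on $\vb[\fq]$. The image of inertia on $\vp[\fq]$ is the group of all $A$-linear automorphisms that preserve $\vp[P]^0$ and act trivially on $\vb[\fq]$. This group has order $(Q-1)Q^{\rho-1}$.
\end{proposition}

\begin{proof}
The map $\sF_v$ is bijective on $H_v^-$, because its image contains $H_v^-$. So $\sF_v^2$ has rank $r-1$, and $\vb$ is ordinary by Lemma \ref{forms}(ii). Let $y\in\vb[\fq]$. Each $u\in\cO$ acts on $y$ as an element $a\in A$ with $a(\zeta)=Du\bmod v$. By \eqref{lambda}, the form $\lambda_y$ therefore vanishes on $H_v^-$. If $\lambda_y(\kappa)=0$, then by \eqref{lambda} it also vanishes on $H_v^+$, and so $y=0$.

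Let $\mathcal I$ be the image of inertia, and let $\chi:\mathcal I\to(A/P)^\times$ describe its action on $\vp[P]^0$. The nonzero points of $\vp[P]^0$ have valuation $1/(Q-1)$, so $\chi$ is surjective. The map $\sigma\mapsto\sigma-1$ embeds $\ker\chi$ in $\Hom_A(\vb[\fq],\vp[P]^0)$. Conjugation by $\mathcal I$ acts on the image through $\chi$, so the image is an $A/P$-subspace.

Suppose that this subspace is proper. Then all its elements vanish on some line in $\vb[\fq]$. On the preimage of that line, $\mathcal I$ acts through a group of order prime to $q$. So the points of the line have lifts fixed by inertia. By Lemma \ref{forms}(iii), this contradicts the injectivity just proved.
\end{proof}

\section{Construction of auxiliary functions}\label{aux}

In this section and the next we keep the assumptions of \S\ref{endo} and suppose that $\rho\geq2$. Let $B$ be the smooth projective curve over $\Fb$ with function field $\bK=K\Fb$. We also write $S$ for the reduced divisor on $B$ above $S$. A place of degree $n$ lies below $n/e_0$ points of $B$, where $e_0$ is the degree over $\FF_q$ of the constant field of $K$.

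Fix an $r\times m$ matrix $N$ over $R$, and regard its columns as elements of $H$. Fix also a closed cone $\cZ\subset\Mat_{r\times m}$ over $K$, of dimension $\rho m-\gamma\geq1$ with $\gamma\geq1$. We call a primitive place $v$ \emph{exceptional} if $\Fr_vN$ lies in the fibre at $v$ of the Zariski closure of $\cZ$ over $R$. Constants in this section depend only on $\vp$, $K$, $S$, $N$ and $\cZ$.

For $n\geq1$ put
$$\Xi=\Theta_n(\theta^Q)\,N^{(n)}\in\Mat_{r\times m}(R).$$
At each place $v\notin S$ of degree $n$ this matrix reduces to $\Fr_vN$. Its entries have poles of order $O(nQ)$ along $S$.

Let $I$ be a set of $\rho$ row indices, and write $X_I$ for the corresponding submatrix of a matrix $X$. Let $Y$ be a $\rho\times m$ matrix of variables. A polynomial $G\in\Fb[T_1,T_2,Y]$ has \emph{type} $(a,b,d)$ if it has degree less than $a$ in $T_1$, degree less than $b$ in $T_2$, and is homogeneous of degree $d\geq1$ in $Y$. We put
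$$G^\natural=G(\theta,\theta^Q,\Xi_I)\in\bK .$$

We first show that the expansion of $\Xi$ at a place of degree $n$ is determined by its value, through a matrix with small poles. Let
$$\Pi_s=\prod_{i\geq1}(\theta^{q^i}-\theta)^{\lfloor s/q^i\rfloor}$$
be the Carlitz factorial. For $c>0$, let $\mathcal A_c$ be the set of series $\sum f_s\eps^s\in K[[\eps]]$ such that $\Pi_sf_s\in R$ and $\ord_xf_s\geq-cs$ for all $x\in S$. It is a ring, since $\Pi_s\Pi_{s'}$ divides $\Pi_{s+s'}$.

\begin{lemma}\label{flow}
There is a constant $c$, and for each $j\geq1$ a matrix $U_j\in\Mat_r(\mathcal A_c)$, with the following property. Let $x\in B$ lie above a primitive place of degree $n>j$, and take $\eps=\theta-\theta(x)$ as local parameter. Then
$$\Xi\equiv U_j|_x\cdot\Xi|_x\pmod{\eps^{q^j}},$$
where $|_x$ denotes evaluation of the coefficients at $x$.
\end{lemma}

\begin{proof}
Let $\mathcal T:R\to R[[\eps]]$, $f\mapsto\sum\partial_sf\,\eps^s$, be the Taylor homomorphism extending $\theta\mapsto\theta+\eps$. Then $(\mathcal Tf)|_x$ is the expansion of $f$ at $x$. By the implicit function theorem, $\mathcal Tf$ has positive radius of convergence at every place of $K$. So for fixed $f$ and $s\geq1$, the poles of $\partial_sf$ along $S$ have order $O(s)$.

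Let $\mathcal T$ act on the coefficients of polynomials in $t$, and define
$$U_j=(\mathcal T\Theta_j)(\theta)\cdot\Theta_j(\theta)^{-1}.$$
Then $U_1=1$ and $U_{i+1}=U_iV_i$, where
$$V_i=1+\sum_{s\geq1}\eps^{sq^i}\,\Theta_i(\theta)\,(\partial_s\Phi)^{(i)}(\theta)\,\Theta_{i+1}(\theta)^{-1}.$$
By \eqref{det}, the coefficient of $\eps^{sq^i}$ has entries in $R$ after multiplication by $\prod_{l=1}^i(\theta^{q^l}-\theta)$, which divides $\Pi_{sq^i}$. Each of its three factors has poles of order $O(sq^i)$ along $S$. So $V_i\in\Mat_r(\mathcal A_c)$ for some $c$ independent of $i$, and the same holds for $U_j$.

Now write $\Xi=\Theta_j(\theta^Q)\,\Xi'$. The entries of $\Xi'=\Phi^{(j)}(\theta^Q)\cdots\Phi^{(n-1)}(\theta^Q)N^{(n)}$ are $q^j$-th powers in $R$, so they are constant modulo $\eps^{q^j}$. Also $\theta^Q\equiv\theta(x)^Q=\theta(x)$. Hence
$$\Xi\equiv(\mathcal T\Theta_j)(\theta)|_x\cdot\Xi'|_x\pmod{\eps^{q^j}},\qquad \Xi|_x=\Theta_j(\theta)|_x\cdot\Xi'|_x .$$
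The matrix $\Theta_j(\theta)|_x$ is invertible, because $\theta(x)$ has degree $n>j$ over $\FF_q$. The lemma follows.
\end{proof}

\begin{lemma}\label{dim}
Consider the forms of degree $d\geq1$ on $\Mat_{r\times m}$ with coefficients in $H^0(B,\mathcal O_B(lS))$, where $l\geq0$. Their restrictions to $\cZ$ span an $\Fb$-vector space of dimension $O((l+d)d^{\rho m-\gamma-1})$.
\end{lemma}

\begin{proof}
Put $\sigma=\rho m-\gamma$. Let $\mathcal Y\subset B\times\mathbb P^{rm-1}$ be the closure of the projectivization of $\cZ$. It is flat over $B$ and has dimension $\sigma$. The restrictions are sections of $\mathcal O(d)\otimes\mathcal O_B(lS)$ on $\mathcal Y$. For $l=0$ the space of sections has dimension $O(d^\sigma)$. Raising $l$ by one increases this dimension by at most the dimension of the space of sections of $\mathcal O(d)$ on the fibres above $S$, which is $O(d^{\sigma-1})$.
\end{proof}

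\begin{proposition}\label{stepanov}
There is a constant $c_1>0$ with the following property. Let $k=q^j$ with $1\leq j<n$, and suppose that
$$1\leq d\leq k\leq c_1nd^{\gamma+1}.$$
Then for each $I$ there is a nonzero $G$ of type $(nk,nd,d)$ such that $G^\natural$ vanishes to order at least $k$ at every point above an exceptional place of degree $n$. If $G^\natural\neq0$, the number of exceptional places of degree $n$ is $O(dQ/k)$.
\end{proposition}

\begin{proof}
Let $Z$ be an $r\times m$ matrix of variables. Expand
$$\Pi_k\cdot G\big(\theta+\eps,\ \theta,\ (U_jZ)_I\big)\equiv\sum_{s<k}G_s(Z)\,\eps^s\pmod{\eps^k}.$$
Each $G_s$ is a form of degree $d$ that depends linearly on $G$. The set $\mathcal A_c$ is a ring, and $\Pi_k$ has degree $jk$ in $\theta$. So the coefficients of $G_s$ are regular outside $S$ and have poles of order $O(nk)$ along $S$.

We require that every $G_s$ vanish on $\cZ$. By Lemma \ref{dim} this imposes $O(nk^2d^{\rho m-\gamma-1})$ linear conditions over $\Fb$. The number of coefficients of $G$ is at least $n^2kd^{\rho m}/(\rho m)!$. So there is a nonzero solution if $c_1$ is small enough.

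Let $x$ lie above an exceptional place of degree $n$. Then $\Pi_k(x)\neq0$, and each $G_s|_x$ vanishes at $\Xi|_x$. By Lemma \ref{flow} and the congruence $\theta^Q\equiv\theta(x)$, the function $G^\natural$ vanishes to order at least $k$ at $x$. Its divisor of poles has degree $O(ndQ)$. If it is nonzero, there are therefore $O(ndQ/k)$ such points $x$, and they lie above $O(dQ/k)$ places.
\end{proof}

\section{Torsion points and nonvanishing}\label{nonvan}

We use the following theorem \cite[Theorem 0.2]{PR}.

\begin{theorem}[Pink--R\"utsche]\label{pr}
Let $\vp$ be a Drinfeld $A$-module of rank $r$ and generic characteristic over a finitely generated field $K$, all of whose endomorphisms are defined over $K$. Then the image of $\Gal(K^{\mathrm{sep}}/K)$ on the adelic Tate module is open in the product, over the primes $\ell$ of $A$, of the centralizers of $\End(\vp)$ in $\GL_r(A_\ell)$.
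\end{theorem}

Let $w$ be a primitive place of degree $e$, and put $L=q^e$. Let $\ell\in A$ and $\fl\subset\cO$ be the primes below $w$, and write $\ell\cO=\fl\fl'$ as in Section \ref{local}. By Theorem \ref{pr}, if $e$ is large then $\Gal(K^{\mathrm{sep}}/K)$ acts on $\vp[\fl]$ through the whole of $\GL_\rho(\FF_L)$. Since $\bK/K$ is abelian, the image of $\Gal(K^{\mathrm{sep}}/\bK)$ contains $\SL_\rho(\FF_L)$. We assume from now on that $e$ is this large.

Fix a point $z\in B$ above $w$, and extend the valuation $\ord_z$ to $\overline K$. Put $\zeta_i=\theta(z)^{q^i}$. These are the roots of $\ell$, and $\ord_z(\theta-\zeta_0)=1$. The order of a matrix means the least order of its entries. Constants in this section depend only on $\vp$, $K$ and $S$.

\subsection{Trivialization by torsion points}
Choose an $A/\ell$-basis $y_1,\dots,y_r$ of $\vp[\ell]$ such that $y_1,\dots,y_\rho$ is a basis of $\vp[\fl]$ and the other points lie in $\vp[\fl']$. For $y\in\vp[\ell]$ consider the linear form
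\begin{equation}\label{form}
u\longmapsto\Big(\frac{\ell(t)}{t-\zeta_i}\,u\Big)(y)
\end{equation}
on $\overline K\{\tau\}/(t-\zeta_i)\overline K\{\tau\}$. Replacing $y$ by $\vp_a(y)$ multiplies it by $a(\zeta_i)$. Let $\Psi_i$ be the $r\times r$ matrix whose rows are these forms for $y_1,\dots,y_r$, written in the basis $1,\dots,\tau^{r-1}$.

The matrix $\Psi_i$ is invertible. Indeed, suppose that all rows vanish at $u$. Then $\frac{\ell(t)}{t-\zeta_i}u$ vanishes on $\vp[\ell]$, so it is a left multiple of $\vp_\ell$, and $u$ is divisible by $t-\zeta_i$. Raising \eqref{form} to the $q$-th power gives
\begin{equation}\label{psi}
\Psi_{i-1}^{(1)}=\Psi_i\,\Phi(\zeta_i).
\end{equation}
Since $\Phi^{(s)}(\zeta_n)=\Phi(\zeta_{n-s})^{(s)}$, repeated use of \eqref{psi} gives
\begin{equation}\label{telescope}
\Psi_{n-1}^{(1)}\,\Theta_n(\zeta_n)=\Psi_0^{(n)}\qquad(n\geq1).
\end{equation}

Let $\fD$ be an effective divisor on $B$ with real coefficients. We say that $f\in\overline K$ has \emph{poles bounded by} $\fD$ if $\ord_xf\geq-\fD(x)$ for every $x\in B$ and every extension of $\ord_x$ to $\overline K$.

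\begin{lemma}\label{poles}
The entries of $(\Psi_{n-1}^{(1)})^{-1}$ have poles bounded by a divisor $\fD$ with $\deg\fD=O(1)$ and $\fD(z)\leq2$. Moreover $\ord_z\Psi_0^{-1}\geq-1/(L-1)$.
\end{lemma}

\begin{proof}
Fix an extension of $\ord_x$. Let $\nu=\min_i\ord_x\Psi_i$. By \eqref{psi} we have $q\nu\geq\nu+\min_i\ord_x\Phi(\zeta_i)$. So $\nu\geq0$ if $x\notin S$, and $\nu\geq-O(1)$ if $x\in S$. Take determinants in \eqref{psi}, and use \eqref{det} and the periodicity in $i$. This gives
$$\ord_x\det\Psi_{i-1}=\sum_{s\geq0}q^{-s-1}\ord_x\frac{\zeta_{i+s}-\theta}{g_r}.$$
The functions $(\zeta_i-\theta)/g_r$ have bounded degree. So the positive parts of the right side have bounded sum over $x\in B$. At $x=z$ the formula gives $\ord_z\det\Psi_{n-1}^{(1)}\leq2$ and $\ord_z\det\Psi_0=1/(L-1)$. The lemma now follows from Cramer's rule.
\end{proof}

We apply this with two choices of $N$: a matrix whose $\rho$ columns are a basis of $H^+$, and the single column $\kappa$. In both cases let $X$ be the submatrix formed by the first $\rho$ rows of $\Psi_0N$, and let $X'$ be formed by the other rows. The entries of $X$ lie in $\bK(\vp[\fl])$ and are integral at $z$.

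\begin{lemma}\label{source}
We have $\ord_zX'\geq1$. Moreover:
\begin{itemize}
\item[(i)] If $N$ is a basis of $H^+$, then $X$ is invertible and $\ord_zX^{-1}\geq-1/(L-1)$.
\item[(ii)] Suppose that $N=\kappa$ and $w$ is full, and let $\overline X\in\Fb^\rho$ be the reduction of $X$. Then $\ord_z(X-\overline X)\geq1/L$, and the entries of $\overline X$ span an $\FF_L$-vector space of dimension $\rho-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $u\in\fl$ with $u\equiv1\bmod\fl'$. A column of $N$ is the coordinate vector of an element $h\in M$ with $hu=(Du)h+(t-\theta)h'$ for some $h'\in M$. Apply the form \eqref{form} with $i=0$ and $y\in\vp[\fl']$. Since $u(y)=y$, the left side gives the value of the form at $h$. The right side has order at least $1$, because $Du$ and $\zeta_0-\theta$ vanish at $z$. Hence $\ord_zX'\geq1$.

In case (i), $N$ has a left inverse $N'$ over $R$. Write $N'\Psi_0^{-1}=(J\ \ J')$, where $J$ has $\rho$ columns. Both blocks have order at least $-1/(L-1)>-1$, and $JX=1-J'X'$. So $JX$ is congruent to the identity at $z$, and $X^{-1}=(JX)^{-1}J$.

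In case (ii), the entries of $\overline X$ are the numbers $\lambda_{\overline y_i}(\kappa)$ of Section \ref{local}, formed at the place $w$. By Proposition \ref{full} they span a space of dimension $\rho-1$. For $y\in\vp[\ell]$, the element $\vp_\ell(y-\overline y)=-\vp_\ell(\overline y)$ has order at least $1$. Since $w$ is ordinary, the lowest term of $\vp_\ell$ modulo $w$ has degree $L$. Hence $\ord_z(y-\overline y)\geq1/L$. The entries of $X$ are values at the $y_i$ of a polynomial with coefficients in the local ring of $B$ at $z$. This gives the bound on $X-\overline X$.
\end{proof}

\subsection{The nonvanishing theorem}
We need the following form of Liouville's inequality.

\begin{lemma}\label{liouville}
Let $f\neq0$ be separable over $\bK$, with poles bounded by $\fD'$. If its conjugates over $\bK$ fall into $s$ classes modulo $\Fb^\times$, then $\ord_zf\leq s\deg\fD'$.
\end{lemma}

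\begin{proof}
Let $f=f_1,\dots,f_s$ represent the classes. The Galois group acts on $g=f_1\cdots f_s$ through a character of finite order, so a power of $g$ lies in $\bK$. The product formula gives $\ord_zg\leq s\sum_{x\neq z}\fD'(x)$. Also $\ord_zf\leq\ord_zg+(s-1)\fD'(z)$.
\end{proof}

We shall also use the Schwartz--Zippel lemma: a nonzero polynomial of degree $d$ over a field vanishes on at most a proportion $d/|W|$ of a finite grid $W\times\dots\times W$.

\begin{theorem}\label{nonzero}
There is a constant $c_2$ with the following property. Given $w$ and $n$, there is a set $I$ such that $G^\natural\neq0$ for every nonzero $G$ of type $(a,b,d)$ with $a\geq d$, in each of these cases:
\begin{itemize}
\item[(i)] $N$ is a basis of $H^+$, $4\rho d\leq L$, and $c_2aL^{2\rho^2}\leq Q$;
\item[(ii)] $N=\kappa$, $w$ is full, $2d\leq L^{\rho-1}$, and $c_2aL^{\rho(\rho-1)}\leq Q$.
\end{itemize}
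\end{theorem}

\begin{proof}
Let $C$ consist of the first $\rho$ columns of $(\Psi_{n-1}^{(1)})^{-1}$. Choose $I$ so that $C_I$ is invertible. Suppose that $G^\natural=0$. After dividing $G$ by a power of $T_2-\zeta_n$, we may assume that $G(T_1,\zeta_n,Y)\neq0$. Then
$$\Lambda(Y)=G(\theta,\zeta_n,C_IY)$$
is a nonzero form of degree $d$.

The group $\Gal(K^{\mathrm{sep}}/\bK)$ multiplies $\Psi_{n-1}^{(1)}$ on the left by block diagonal matrices over $\FF_L$. So $\Lambda$ has coefficients in $\bK(\vp[\fl])$. Its conjugates are the forms $\Lambda(gY)$, where $g$ runs through a group between $\SL_\rho(\FF_L)$ and $\GL_\rho(\FF_L)$. By Lemma \ref{poles}, every $\Fb$-linear combination of the coefficients of $\Lambda$ has poles bounded by $a(\theta)_\infty+d\fD$. This divisor has degree $O(a)$.

We have $\theta^Q-\zeta_n=(\theta-\zeta_0)^Q$. By \eqref{telescope} and Lemmas \ref{poles} and \ref{source},
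$$\ord_z\big(\Xi-CX^{(n)}\big)\geq Q-2 .$$
In particular $CX^{(n)}$ is integral at $z$. Since $G^\natural=0$, we obtain
\begin{equation}\label{small}
\ord_z\Lambda(X^{(n)})\geq Q-2 .
\end{equation}

\emph{Case} (i). Let $\eta\leq L^{\rho^2}$ be the ramification index of $\bK(\vp[\fl])/\bK$ at $z$. Consider the $\Fb$-span of the monomials of degree $d$ in the entries of $X^{(n)}$. Its elements are $Q$-th powers in $\bK(\vp[\fl])$, so the nonzero ones have orders in $(Q/\eta)\mathbb Z$. As the residue field is $\Fb$, the span has a basis $\beta_1,\beta_2,\dots$ with distinct orders. There are then linear functionals $\omega_i$ on forms of degree $d$, defined over $\Fb$, such that
$$f(X^{(n)})=\sum_i\omega_i(f)\,\beta_i$$
for every form $f$ of degree $d$.

By Lemma \ref{liouville}, each nonzero $\omega_i(\Lambda)$ has order at most $T=O(aL^{\rho^2})$ in absolute value. If $c_2$ is large, then $2T+2<Q/\eta$. The nonzero terms $\omega_i(\Lambda)\beta_i$ then have distinct orders, so by \eqref{small} each has order at least $Q-2$. If $\ord_z\beta_i<Q$, then $\ord_z\beta_i\leq Q-Q/\eta$, and this forces $\omega_i(\Lambda)=0$.

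The same equations hold for all conjugates of $\Lambda$. So the linear system
$$\omega_i\big(f(gY)\big)=0\qquad\text{for all } g\in\SL_\rho(\FF_L)\text{ and all } i\text{ with }\ord_z\beta_i<Q$$
has the nonzero solution $\Lambda$. It is defined over $\Fb$, so it has a nonzero solution $f$ with coefficients in $\Fb$. Put $f_1(Y)=f(YX^{(n)})$. Then $\ord_zf_1(g)\geq Q$ for all $g\in\FF_L^\times\cdot\SL_\rho(\FF_L)$.

These matrices make up a proportion greater than $1/(4\rho)\geq d/L$ of $\Mat_\rho(\FF_L)$. Divide $f_1$ by a coefficient of least order, reduce at $z$, and apply the Schwartz--Zippel lemma. This shows that all coefficients of $f_1$ have order at least $Q$. Now $f(Y)=f_1(Y(X^{(n)})^{-1})$. By Lemma \ref{source}(i), the coefficients of $f$ have order at least
$$Q-\frac{dQ}{L-1}>0 .$$
They are constants, so $f=0$. This is a contradiction.

\emph{Case} (ii). Put $\xi=\overline X^{(n)}\in\Fb^\rho$. By Lemmas \ref{poles} and \ref{source}(ii), we have $\ord_z(CX^{(n)}-C\xi)\geq Q/L-2$, which is positive if $c_2$ is large. So \eqref{small} gives
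\begin{equation}\label{small2}
\ord_z\Lambda(\xi)\geq Q/L-2 .
\end{equation}

Let $W$ be the $\FF_L$-span of the entries of $\xi$. It has dimension $\rho-1$. Hence the orbit of $\xi$, under $\SL_\rho(\FF_L)$ or under $\GL_\rho(\FF_L)$, consists of all vectors in $W^\rho$ whose entries span $W$. These make up a proportion $\prod_{i=2}^\rho(1-L^{-i})>1/2\geq d/|W|$ of $W^\rho$. So $\Lambda$ does not vanish on the whole orbit. The values of $\Lambda$ on the orbit are the conjugates of $\Lambda(\xi)$, and therefore $\Lambda(\xi)\neq0$.

Since $\Lambda$ is homogeneous, these conjugates fall into at most $|W|^\rho/(L-1)$ classes modulo $\Fb^\times$. Lemma \ref{liouville} gives
$$\ord_z\Lambda(\xi)=O\big(aL^{\rho(\rho-1)}/L\big).$$
This contradicts \eqref{small2} if $c_2$ is large.
\end{proof}

\section{Distribution of canonical lifts}\label{proofs}

We first show that the Frobenius maps rarely lie on a given hypersurface.

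\begin{theorem}\label{hypersurface}
Let $A=\FF_q[t]$, $\cO\subset K\{\tau\}$ and $\rho\geq2$. Let $f$ be a nonzero homogeneous polynomial on $\Hom_R(H^+,\HdR^+)$. Then the number of places $v\notin S$ of degree $n$ with $f(\Fr_v|_{H_v^+})=0$ is $O(Q^{1-1/(2\rho^2+2)})$. The implied constant may depend on $f$.
\end{theorem}

\begin{proof}
We may assume that $f$ is not constant and that $n$ is large, and we may discard the places that are not primitive. Let $N$ be a basis of $H^+$. Let $\cZ$ be the cone of $r\times\rho$ matrices whose columns lie in $\HdR^+$ and on which $f$ vanishes. It has dimension $\rho^2-1$, so $\gamma=1$. Apart from finitely many, the places to be counted are exceptional for $\cZ$.

For a small constant $c>0$, put
$$d=\big\lfloor(cQ/n^2)^{1/(2\rho^2+2)}\big\rfloor .$$
Let $k$ be the largest power of $q$ not exceeding $c_1nd^2$. For large $n$ we have $d\leq k<Q$ and $k\geq q$.

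For every large multiple $e$ of $e_0$ there are $\gg q^e/e$ places of degree $e$, and all but $O(q^{e/2})$ of them are primitive. So we can choose a primitive place $w$ with $4\rho d\leq L=O(d)$, the implied constant being independent of $c$. Then
$$nk\,L^{2\rho^2}=O(n^2d^{2\rho^2+2})=O(cQ).$$
If $c$ is small enough, Theorem \ref{nonzero}(i) applies with $a=nk$. For the set $I$ given there, the function $G^\natural$ of Proposition \ref{stepanov} is not zero. So the number of exceptional places of degree $n$ is
$$O(dQ/k)=O\big(Q/(nd)\big)=O\big(Q^{1-1/(2\rho^2+2)}\big).\qedhere$$
\end{proof}

\begin{corollary}\label{mostfull}
Under the same assumptions on $\vp$, all but $O(Q^{1-1/(2\rho^2+2)})$ places of degree $n$ are full.
\end{corollary}

\begin{proof}
For $Z\in\Hom(H^+,\HdR^+)$ put $\sF=\iota\circ Z$ and
$$f(Z)=\det(\kappa,\sF^2\kappa,\dots,\sF^\rho\kappa),$$
the determinant being taken in $H^+$. This is a homogeneous polynomial in $Z$. Over $K$, the map $\sF$ can be any linear map from $H^+$ to $H^+\cap H^0$, and this hyperplane is complementary to $\kappa$. Choose $\sF$ so that it restricts to an automorphism of the hyperplane with cyclic vector $\sF\kappa$. Then $f(Z)\neq0$. So Theorem \ref{hypersurface} applies to $f$.
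\end{proof}

We now return to an arbitrary ring $A$. The preceding results apply to the restriction of $\vp$ to $\FF_q[t]$. By the second assertion of Lemma \ref{lift}, this restriction does not affect whether $\vp$ is a canonical lift modulo $v^2$.

\begin{proof}[Proof of Theorem \ref{wild}]
By Corollary \ref{mostfull} it is enough to treat a full place $v$. In the notation of Section \ref{local} we have $\vp[\fq]\subset\vp[\fp]\subset\vp[P]$, and $\vp[\fq]$ has an unramified complement in $\vp[P]$. So Proposition \ref{full} shows that the reduction is ordinary and gives the ramification index. If $\cO=A$, then $\fq=\fp$. By the same proposition, the orbit of a nonzero point of $\vp[\fp]$ under inertia then has $Q-1$ or $Q$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n$ is large and count only primitive places.

Suppose first that $\cO\subset K\{\tau\}$. Take $N=\kappa$, and let $\cZ$ be the line $\ker\iota$. Then $m=1$ and $\gamma=\rho-1$. By Lemma \ref{lift}, the places to be counted are the exceptional ones. For a small constant $c>0$, put
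$$d=\big\lfloor(cQ/n^2)^{1/(2\rho)}\big\rfloor .$$
Let $k$ be the largest power of $q$ not exceeding $c_1nd^\rho$. Again $d\leq k<Q$ and $k\geq q$ for large $n$.

By Corollary \ref{mostfull}, there is a full place of every large degree divisible by $e_0$. So we can choose a full place $w$ with $2d\leq L^{\rho-1}=O(d)$. Then
$$nk\,L^{\rho(\rho-1)}=O(n^2d^{2\rho})=O(cQ).$$
If $c$ is small enough, Theorem \ref{nonzero}(ii) applies with $a=nk$. By Proposition \ref{stepanov}, the number of exceptional places of degree $n$ is
$$O(dQ/k)=O\Big(\frac{Q}{nd^{\rho-1}}\Big)=O\big(n^{-1/\rho}\,Q^{\frac12+\frac1{2\rho}}\big).$$

In general, let $K'$ be the field of definition of the endomorphisms. Since $D$ is injective on $\cO$, we have $K'=K(Du)$ for any $u\in\cO$ that generates $\cO\otimes_AF$ over $F$. Let $v$ be a primitive place at which $\vp$ is a canonical lift modulo $v^2$, and let $v'$ be a place of $K'$ above it. Discarding finitely many places, we may assume that $v'$ is unramified over $v$, that $u$ is integral at $v'$, and that the image of $Du$ generates $k_{v'}$ over $k_v$.

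By Proposition \ref{tame}, the reduction at $v$ is ordinary. So $u$ acts on $\vp[P]^0$ as some $a\in\FF_q[t]$. Thus $u-\vp_a$ vanishes at a nonzero point of positive valuation, and its linear coefficient cannot be a unit. Hence $Du\equiv a(\theta)\bmod v'$, and $k_{v'}=k_v$. Therefore $v'$ has degree $n$, and $\vp$ is a canonical lift modulo $v'^2$. The bound over $K'$ now gives the bound over $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cm}]
If $\rho\geq2$, the set has density zero by Theorem \ref{main}. Suppose that $\rho=1$, and work over the field $K'$ just defined. By Lemma \ref{plus}, $H^+$ is spanned by $\kappa$. For every primitive place $v'$ of $K'$ we get $\sF_{v'}\kappa\in H^+_{v'}\cap H^0_{v'}=0$. So $\vp$ is a canonical lift modulo $v'^2$. The place $v$ of $K$ below $v'$ has the same completion, so $\vp$ is also a canonical lift modulo $v^2$. There are $\gg q^n/n$ such places $v$ of degree $n$ for every large $n$ divisible by the degree of the constant field of $K'$.
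\end{proof}

\end{document}
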